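\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The G-closure problem for parabolic equations]{On the G-closure problem for parabolic equations and the limits of gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
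We determine which evolution equations are limits of gradient flows with time-dependent energies. The energies are defined on a Hilbert space, have Hessians between $\alpha$ and $\beta$, and are only measurable in time. We show that $\partial_tu+A(t,u)=f$ is a G-limit of such flows if and only if $A$ satisfies a family of inequalities of cyclic monotonicity type, one for each finite Markov chain with sector constant at most $2\sqrt{\alpha\beta}/(\beta-\alpha)$. For linear equations, the closure of the symmetric operators with spectrum in $[\alpha,\beta]$ consists exactly of the real operators with $\|A-\frac{\alpha+\beta}2-\ii\sqrt{\alpha\beta}\|\le\frac{\alpha+\beta}2$. In particular, the antisymmetric part of a limit has norm at most $(\sqrt\beta-\sqrt\alpha)^2/2$, and this value is attained. The same conditions hold for homogenized equations and systems in divergence form, where they are optimal among conditions independent of the dimension and of the number of unknowns.
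\end{abstract}

\maketitle

\section{Introduction}

One of the basic problems of homogenization theory is to describe all equations that arise as limits of equations from a given class. This is known as the G-closure problem. A model case is the parabolic equation
\begin{equation}\label{E:pde}
\partial_tu-\divg(A(x,t)\nabla u)=f\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $A$ is a measurable symmetric matrix with eigenvalues in $[\alpha,\beta]$, $0<\alpha<\beta<\infty$. Symmetry means that \eqref{E:pde} is the gradient flow of an energy.

When the coefficients do not depend on time, this class is closed, as was shown by Spagnolo \cite{S}. Much finer results are also known, such as the description of two-phase composites by Murat and Tartar and by Lurie and Cherkaev (see \cite{T,LC}). The nonlinear theory is similar. Subdifferentials of convex functions form a closed class \cite{At}, and there are general criteria under which gradient flows converge to the gradient flow of the limiting energy \cite{SS}.

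Time-dependent coefficients were studied by Colombini and Spagnolo \cite{CS}, and by Zhikov, Kozlov and Oleinik \cite{ZKO}, who treat both abstract and differential operators. See \cite{BLP} for periodic coefficients and \cite{P,Sv} for monotone operators. Compactness still holds in this setting, but the gradient structure can be lost. When $A=A(x/\varepsilon,t/\varepsilon^2)$ is symmetric, the homogenized matrix need not be; see Akagi and Oka \cite{AO}. This effect has consequences for boundary value problems. The recent preprint \cite{Dir} produces it with travelling wave coefficients and uses it to disprove the global $L^2$ Dirichlet estimate for symmetric parabolic equations.

To our knowledge the closure has not been identified, even for linear operators. This leaves the following question.
\begin{center}
\it Which evolution equations are limits of gradient flows\\ whose energies depend on time?
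\end{center}

We answer it in the variational framework of J.-L.~Lions. Let $V\subset H$ be real, separable, infinite-dimensional Hilbert spaces with dense and compact embedding. We write $\ip\cdot\cdot$ and $|\cdot|$ for the inner product and norm of $V$, and consider
\begin{equation}\label{E:abs}
(\partial_tu,v)_H+\ip{A(t,u)}v=\ip fv\quad\text{for all }v\in V,\qquad u(0)=0.
\end{equation}
A field $A:(0,T)\times V\to V$ is \emph{admissible} if it is measurable in $t$, satisfies $A(t,0)=0$, and is Lipschitz and strongly monotone in $u$, uniformly in $t$. Admissible fields $A_k$ \emph{G-converge} to an admissible field $A$ if, for every $f$, the corresponding solutions converge weakly in $L^2(0,T;V)$. We denote by $\cG(\alpha,\beta)$ the class of admissible fields $A(t,u)=\nabla_u\Phi(t,u)$ for which
\begin{equation}\label{E:convex}
\Phi(t,\cdot)-\tfrac\alpha2|\cdot|^2\quad\text{and}\quad\tfrac\beta2|\cdot|^2-\Phi(t,\cdot)\quad\text{are convex.}
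\end{equation}
Throughout the paper
\[
\mu=\frac{\alpha+\beta}2,\qquad\gamma=\sqrt{\alpha\beta},\qquad\rho=\frac{\beta-\alpha}2,\qquad\kappa=\frac\gamma\rho=\frac{2\sqrt{\alpha\beta}}{\beta-\alpha},
\]
so that $\mu^2=\gamma^2+\rho^2$.

\begin{definition}\label{D:circ}
A \emph{circulation} on $m$ points is a matrix $c=(c_{jl})_{j,l=1}^m$ with $c_{jl}\ge0$ and $\sum_lc_{jl}=\sum_lc_{lj}$ for every $j$. It is \emph{$\kappa$-sectorial} if the form $e_c(a)=\sum_{j,l}c_{jl}\,a_j\overline{(a_j-a_l)}$ satisfies
\[
|\im e_c(a)|\le\kappa\re e_c(a)\qquad\text{for all }a\in\C^m.
\]
\end{definition}

A circulation is the array of stationary fluxes of a finite Markov chain, and the last inequality is the sector condition for its Dirichlet form \cite{MR}. We can now state our main result.

\begin{theorem}\label{T:main}
An admissible field $A$ is the G-limit of a sequence in $\cG(\alpha,\beta)$ if and only if, for almost every $t$, the map $A=A(t,\cdot)$ satisfies
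\begin{equation}\label{E:star}
\sum_{j,l=1}^mc_{jl}\,\big\langle A(u_j)-\alpha u_j,\ \beta(u_j-u_l)-A(u_j)+A(u_l)\big\rangle\ge0
\end{equation}
for all $m$, all $u_1,\dots,u_m\in V$ and all $\kappa$-sectorial circulations $c$. Moreover, every sequence in $\cG(\alpha,\beta)$ has a G-convergent subsequence.
\end{theorem}

\noindent{\it Remark 1.} If \eqref{E:star} is imposed only for symmetric $c$ (reversible chains), it says that $A-\mu$ is $\rho$-Lipschitz. If it is imposed for all circulations, it is the cyclic monotonicity condition that characterizes gradients; see Proposition \ref{P:interp}. The G-closure lies between these two classes. In what follows, saying that a map \emph{satisfies \eqref{E:star}} always refers to all $\kappa$-sectorial circulations.\vglue2mm

\noindent{\it Remark 2.} The answer does not depend on $H$, and the approximating energies can be taken piecewise constant in time.\vglue2mm

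For linear operators the condition reduces to a single inequality. We extend real operators and inner products to the complexification, with inner products linear in the first argument.

\begin{theorem}\label{T:lin}
For an admissible field $A(t)$ that is linear in $u$, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is a G-limit of self-adjoint linear fields with $\alpha\le A_k(t)\le\beta$.
\item[(ii)] $A$ is a G-limit of a sequence in $\cG(\alpha,\beta)$.
\item[(iii)] For almost every $t$ we have $\|A(t)-\mu-\ii\gamma\|\le\mu$, that is,
\begin{equation}\label{E:disc}
|(A-\ii\gamma)z|^2\le2\mu\re\ip{Az}z\qquad\text{for all complex }z.
\end{equation}
\end{itemize}
In {\rm(i)} the spectrum of $A_k(t)$ can be taken to lie in $\{\alpha,\beta\}$.
\end{theorem}

\begin{corollary}\label{C:cons}
{\rm(a)} If $A$ satisfies \eqref{E:disc}, then $\|\frac12(A-A^*)\|\le\mu-\gamma=\frac12(\sqrt\beta-\sqrt\alpha)^2$, and equality can occur.

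{\rm(b)} If $A$ satisfies \eqref{E:star}, $u:[0,2\pi]\to V$ is a closed Lipschitz curve and $p=A(u)$, then
\begin{equation}\label{E:loop}
2\gamma\Big|\int_0^{2\pi}\ip p{u'}\,d\theta\Big|\le\int_0^{2\pi}\big(\rho^2|u'|^2-|p'-\mu u'|^2\big)\,d\theta.
\end{equation}

{\rm(c)} Every admissible field is a G-limit of a sequence in $\cG(\alpha,\beta)$ for some $0<\alpha<\beta$.

{\rm(d)} There is a Lipschitz map of $\R^2$ whose derivative satisfies \eqref{E:disc} almost everywhere but which does not satisfy \eqref{E:star}.
\end{corollary}

By (d), the nonlinear closure cannot be obtained by applying the linear answer to the derivative.

We now return to equations and systems in divergence form,
\begin{equation}\label{E:sys}
\partial_tu-\divg A(x,t,\nabla u)=f,\qquad u:\Omega\times(0,T)\to\R^N,\quad\Omega\subset\R^n.
\end{equation}
An \emph{$(\alpha,\beta)$-integrand} is a function $W(x,t,\xi)$ that is measurable in $(x,t)$, satisfies \eqref{E:convex} in $\xi\in\R^{N\times n}$, and has $\nabla_\xi W(x,t,0)=0$. H-convergence and the homogenized flux $A_{\rm hom}$ of a periodic integrand are recalled in Section \ref{S:div}.

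\begin{theorem}\label{T:pde}
{\rm(i)} If $W_k$ are $(\alpha,\beta)$-integrands and $\nabla_\xi W_k$ H-converges to $A$, then $A(x,t,\cdot)$ satisfies \eqref{E:star} for almost every $(x,t)$. If $A$ is linear, it satisfies \eqref{E:disc}.

{\rm(ii)} Conversely, let $A:\R^{N\times n}\to\R^{N\times n}$ satisfy \eqref{E:star} and $A(0)=0$, and let $\xi_1=0,\xi_2,\dots,\xi_m$ be given matrices. There is a space-time periodic $(\alpha,\beta)$-integrand, in dimension $n$ and with $N+2m$ unknowns, such that
\begin{equation}\label{E:attain}
A_{\rm hom}(\xi_j,0)=(A(\xi_j),0),\qquad j=1,\dots,m.
\end{equation}
If $N=1$, one can instead keep the equation scalar and work in dimension $n+mM$, for any $M\ge2$. Then \eqref{E:attain} holds up to an error $CM^{-1/2}$, with $C$ independent of $M$.

{\rm(iii)} If $A$ is linear and satisfies \eqref{E:disc}, both conclusions of {\rm(ii)} hold with quadratic integrands and $m=Nn$, simultaneously for all $|\xi|\le1$.
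\end{theorem}

\noindent{\it Remark 3.} Theorems \ref{T:main} and \ref{T:lin} solve the closure problem for \eqref{E:abs} completely. Theorem \ref{T:pde} shows that the same conditions are the best dimension-free bounds for \eqref{E:sys}. We do not determine the full set of limits of \eqref{E:sys} when both $n$ and $N$ are fixed.\vglue2mm

The necessity of \eqref{E:star} is proved by the translation method of \cite{T,LC}: we write its left-hand side as a weakly continuous quantity minus a convex one. For the converse, a duality argument shows that finitely many values of $A$ become values of a gradient once some auxiliary coordinates are added. We then make these coordinates rotate rapidly among the high modes, at the speed for which their time derivative cancels their flux.

\section{Definitions}

\subsection{Weak solutions}

Define $K:V\to V$ by $\ip{Ku}v=(u,v)_H$. This operator is compact, self-adjoint, positive and injective. Set
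\[
\cV=L^2(0,T;V),\qquad\cW=\{u\in\cV:(Ku)'\in\cV\}.
\]
After identifying $V'$ with $V$, $\cW$ is the usual space $L^2(V)\cap H^1(V')$. We use the following standard facts \cite{L}. The space $\cW$ embeds continuously in $C([0,T];H)$ and compactly in $L^2(0,T;H)$, and $\frac d{dt}\|u\|_H^2=2\ip{(Ku)'}u$ for $u\in\cW$. Let $\cW_0=\{u\in\cW:u(0)=0\}$. For admissible $A$ and $f\in\cV$, the equation \eqref{E:abs}, which reads
\[
(Ku)'+A(t,u)=f,
\]
has a unique solution $u=S_Af\in\cW_0$. Thus G-convergence means that $S_{A_k}f\rightharpoonup S_Af$ in $\cV$ for all $f\in\cV$.

The G-limit is unique. Indeed, if $S_A=S_B$, then $A(t,w(t))=B(t,w(t))$ almost everywhere for each $w\in\cW_0$, and we may take $w(t)=tv$ with $v$ in a countable dense set.

We need the parabolic form of the div-curl lemma. Suppose that $u_k\rightharpoonup u$ and $p_k\rightharpoonup p$ in $\cV$, and that $f_k=(Ku_k)'+p_k$ converges strongly in $\cV$. Then for $\varphi\in C_0^\infty(0,T)$,
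\begin{equation}\label{E:dc}
\int\varphi\ip{p_k}{u_k}\,dt=\int\varphi\ip{f_k}{u_k}\,dt+\frac12\int\varphi'\|u_k\|_H^2\,dt\longrightarrow\int\varphi\ip pu\,dt,
\end{equation}
because $u_k\to u$ in $L^2(0,T;H)$.

\subsection{Circulations and convex potentials}

Let $X$ be a real Hilbert space and $c$ a circulation on $m$ points. For $x,y,u,p\in X^m$ put
\[
\cE_c(y,x)=\sum_{j,l}c_{jl}\ip{y_j}{x_j-x_l},\qquad Q_c(u,p)=\cE_c(p-\alpha u,\beta u-p).
\]
Then \eqref{E:star} says that $Q_c(u,p)\ge0$ when $p_j=A(u_j)$. Since $c$ is a circulation,
\begin{equation}\label{E:sym}
\cE_c(y,x)+\cE_c(x,y)=\sum_{j,l}c_{jl}\ip{y_j-y_l}{x_j-x_l}.
\end{equation}
The circulation whose only nonzero entries are $c_{jl}=c_{lj}=1$ is $\kappa$-sectorial, and for it
\begin{equation}\label{E:two}
Q_c(u,p)=\rho^2|u_j-u_l|^2-|p_j-p_l-\mu(u_j-u_l)|^2.
\end{equation}

For vectors $a_1,\dots,a_m$ in a complex Hilbert space we set
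\[
e_c(a)=\sum_{j,l}c_{jl}\ip{a_j}{a_j-a_l},\qquad n_c(a)=\re e_c(a)-\kappa^{-1}\im e_c(a).
\]
The Hermitian form $n_c$ is unchanged when the same vector is added to every $a_j$. For scalars $a_j$ we have $e_c(\bar a)=\overline{e_c(a)}$. Hence $c$ is $\kappa$-sectorial if and only if $n_c\ge0$ on $\C^m$. In that case $n_c\ge0$ for vector-valued $a$ too, by summing over coordinates.

Let $\cF(X)$ be the set of $C^1$ functions $\Phi$ on $X$ that satisfy \eqref{E:convex} and $\nabla\Phi(0)=0$. The next statement is a form of the interpolation theorem of Taylor, Hendrickx and Glineur \cite{THG}. We include the short proof.

\begin{proposition}\label{P:interp}
If $\Phi\in\cF(X)$ and $p_j=\nabla\Phi(u_j)$, then $Q_c(u,p)\ge0$ for every circulation $c$. Conversely, if $u_1=p_1=0$ and $Q_c(u,p)\ge0$ for every circulation, then $p_j=\nabla\Phi(u_j)$ for some $\Phi\in\cF(X)$.
\end{proposition}

\begin{proof}
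Put $x_j=\beta u_j-p_j$ and $y_j=p_j-\alpha u_j$, so that $x_j+y_j=2\rho u_j$. The function $\Psi=\Phi-\frac\alpha2|\cdot|^2$ is convex with $2\rho$-Lipschitz gradient. It therefore satisfies the standard inequality
\[
\Psi(u_l)\ge\Psi(u_j)+\ip{y_j}{u_l-u_j}+\tfrac1{4\rho}|y_l-y_j|^2.
\]
With $\psi_j=2\rho\Psi(u_j)-\frac12|y_j|^2$ this becomes $\ip{y_j}{x_j-x_l}\ge\psi_j-\psi_l$. Multiplying by $c_{jl}$ and summing gives $Q_c\ge0$.

For the converse, take $c$ to be a cycle. We find that the pairs $(x_j,y_j)$ are cyclically monotone. By Rockafellar's theorem \cite{R} there is a proper lower semicontinuous convex function $\psi$ with $y_j\in\partial\psi(x_j)$. Its Moreau envelope $E(w)=\min_x\{\psi(x)+\frac12|w-x|^2\}$ is convex and $C^1$, the function $\frac12|\cdot|^2-E$ is convex, and $\nabla E(x_j+y_j)=y_j$. We take $\Phi(u)=\frac\alpha2|u|^2+\frac1{2\rho}E(2\rho u)$.
\end{proof}

\subsection{Operators in divergence form}\label{S:div}

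Let $\Omega$ be a bounded open set. We consider fluxes $A(x,t,\xi)$ that are measurable in $(x,t)$, vanish at $\xi=0$, and are uniformly Lipschitz and strongly monotone in $\xi$. We say that $A_k$ \emph{H-converges} to $A$ if, for every $f\in L^2(0,T;H^{-1})$, the solutions of \eqref{E:sys} with zero initial and lateral data satisfy
\[
u_k\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0),\qquad A_k(x,t,\nabla u_k)\rightharpoonup A(x,t,\nabla u)\ \text{ in }L^2.
\]

Let $W(y,s,\xi)$ be an $(\alpha,\beta)$-integrand that is periodic in $y$ and $s$. For each $\xi$ the cell problem
\begin{equation}\label{E:cell}
\partial_s\chi=\divg_y\nabla_\xi W(y,s,\xi+\nabla\chi)
\end{equation}
has a periodic solution, unique up to a constant. The \emph{homogenized flux} $A_{\rm hom}(\xi)$ is the mean of $\nabla_\xi W(y,s,\xi+\nabla\chi)$. It is the H-limit of $\nabla_\xi W(x/\varepsilon,t/\varepsilon^2,\cdot)$; see \cite{BLP,Sv} and the beginning of Section \ref{S:pde}.

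\section{Proof of Theorem \ref{T:main}}\label{S:main}

We first prove compactness and the necessity of \eqref{E:star}. The construction of the approximating energies follows.\vglue2mm

\noindent{\it Step 1. The inequality passes to the limit.} Expanding $Q_c$ gives
\begin{align*}
Q_c(u,p)={}&\mu\,[\cE_c(p,u)+\cE_c(u,p)]+\rho\,[\cE_c(p,u)-\cE_c(u,p)]\\
&-\cE_c(p,p)-\gamma^2\cE_c(u,u),
\end{align*}
while
\[
e_c(\gamma u+\ii p)=\gamma^2\cE_c(u,u)+\cE_c(p,p)+\ii\gamma\,[\cE_c(p,u)-\cE_c(u,p)].
\]
Using \eqref{E:sym} and $\gamma/\kappa=\rho$, we obtain
\begin{equation}\label{E:key}
Q_c(u,p)=\mu\sum_{j,l}c_{jl}\ip{p_j-p_l}{u_j-u_l}-n_c(\gamma u+\ii p).
\end{equation}

Let $A_k\in\cG(\alpha,\beta)$. By the energy estimate, the maps $S_{A_k}:\cV\to\cW_0$ are uniformly Lipschitz, and they vanish at $0$. Since $\cV$ is separable, we can pass to a subsequence along which $S_{A_k}f$ converges weakly in $\cW$ for every $f$. Call the limit $Sf\in\cW_0$. Then
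\[
A_k(\cdot,S_{A_k}f)\rightharpoonup Pf:=f-(KSf)'.
\]

Fix $f_1,\dots,f_m$ and a $\kappa$-sectorial circulation $c$. Put $u_j^k=S_{A_k}f_j$ and $p_j^k=A_k(\cdot,u_j^k)$. By Proposition \ref{P:interp}, $Q_c(u^k(t),p^k(t))\ge0$. We multiply by a nonnegative $\varphi\in C_0^\infty(0,T)$ and integrate. The first term on the right of \eqref{E:key} converges, by \eqref{E:dc} applied to $u_j^k-u_l^k$. The integral of $\varphi\,n_c(\gamma u+\ii p)$ is a bounded nonnegative quadratic form in $(u,p)$, so it is weakly lower semicontinuous. Therefore
\begin{equation}\label{E:lim}
Q_c\big((Sf_j(t))_j,(Pf_j(t))_j\big)\ge0\qquad\text{for a.e. }t.
\end{equation}
In particular, by \eqref{E:two},
\begin{equation}\label{E:lip}
|Pf_1-Pf_2-\mu(Sf_1-Sf_2)|\le\rho\,|Sf_1-Sf_2|\qquad\text{for a.e. }t.
\end{equation}

\noindent{\it Step 2. The limit is given by a field.} By \eqref{E:lip}, the map $Sf\mapsto Pf-\mu Sf$ is well defined and $\rho$-Lipschitz on the range of $S$. By Kirszbraun's theorem it extends to a $\rho$-Lipschitz map $\mathcal M:\cV\to\cV$. Given $w\in\cW_0$, put $f=(Kw)'+\mu w+\mathcal Mw$. Both $w$ and $Sf$ solve $(Ku)'+\mu u+\mathcal Mu=f$. Testing the difference of the two equations with $w-Sf$ gives $(\mu-\rho)\|w-Sf\|^2_{\cV}\le0$. Thus $S$ maps onto $\cW_0$, and $\mathcal A(Sf):=Pf$ defines a map $\mathcal A:\cW_0\to\cV$.

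Let $D\ni0$ be a countable dense subset of $V$. For $v\in D$ put $w_v(t)=tv$ and
\[
A(t,tv):=(\mathcal Aw_v)(t).
\]
For $t$ outside a null set, \eqref{E:lip} shows that $A(t,\cdot)-\mu$ is $\rho$-Lipschitz on the dense set $tD$. We extend it to $V$ by continuity, and set $A(t,u)=\mu u$ for the remaining $t$. For fixed $u$, the function $A(\cdot,u)$ is the almost everywhere limit of the measurable functions $A(t,tv_k(t))$, where $v_k(t)$ is the first $v\in D$ with $|tv-u|<1/k$. Hence $A$ is admissible.

For $w\in\cW_0$, \eqref{E:lip} gives $|(\mathcal Aw)(t)-A(t,tv)|\le\beta|w(t)-tv|$ for almost every $t$ and all $v\in D$. It follows that $(\mathcal Aw)(t)=A(t,w(t))$. So $S=S_A$, and the subsequence G-converges to $A$. Finally, we apply \eqref{E:lim} to the functions $w_v$ and to a countable dense set of $\kappa$-sectorial circulations. By continuity, $A(t,\cdot)$ satisfies \eqref{E:star} for almost every $t$. Since G-limits are unique, this proves both compactness and necessity.\vglue2mm

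\noindent{\it Step 3. Auxiliary coordinates.} The converse rests on the following proposition. When $\C^m$ is regarded as a real Hilbert space, its inner product is $\re\ip\cdot\cdot$.

\begin{proposition}\label{P:lift}
Let $X$ be a real Hilbert space, and let $u,p\in X^m$ satisfy $u_1=p_1=0$ and $Q_c(u,p)\ge0$ for all $\kappa$-sectorial $c$. Then there are $a_1,\dots,a_m\in\C^m$, with $|a_j|\le|u_j|/\kappa$, that have the following property. For every real Hilbert space $Y$ and every real-linear isometry $U:\C^m\to Y$, there is $\Phi\in\cF(X\oplus Y)$ such that
\begin{equation}\label{E:lift}
\nabla\Phi(u_j+Ua_j)=p_j-\gamma\,U(\ii a_j),\qquad j=1,\dots,m.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $m\ge2$. We use semidefinite duality, which is also combined with interpolation inequalities in \cite{THG}. Let $Z=\{b\in\C^m:b_1=0\}$, and let $\mathcal H$ be the real vector space of Hermitian forms on $Z$. The pairs $(n_c|_Z,Q_c(u,p))$, with $c$ ranging over all circulations, form a convex cone in $\mathcal H\times\R$. This cone does not meet the open convex cone
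\[
\mathcal O=\{(h,s):h\text{ is positive definite},\ s<0\}.
\]
Indeed, if $n_c$ is positive on $Z$, then $n_c\ge0$ on $\C^m$, so $c$ is $\kappa$-sectorial and $Q_c(u,p)\ge0$.

Hence there is a nonzero linear functional $(h,s)\mapsto\tau s-\Lambda(h)$ that is nonnegative on the first cone and nonpositive on $\mathcal O$. The latter property implies that $\tau\ge0$ and that $\Lambda\ge0$ on nonnegative forms. By the spectral theorem,
\[
\Lambda(h)=2\gamma^2\sum_{\nu=1}^mh(b^\nu)\qquad\text{for some }b^1,\dots,b^m\in Z.
\]
Suppose that $\tau=0$. For $c_{jl}\equiv1$ the form $n_c$ is positive definite on $Z$, while $\Lambda(n_c)\le0$. This forces $\Lambda=0$, a contradiction. We may therefore normalize $\tau=1$. With $a_j=(b_j^\nu)_{\nu=1}^m$ we have $a_1=0$ and
\begin{equation}\label{E:dual}
Q_c(u,p)\ge2\gamma^2n_c(a)\qquad\text{for every circulation }c.
\end{equation}
Taking the circulation in \eqref{E:two} with $l=1$ gives $2\gamma^2|a_j|^2\le\rho^2|u_j|^2$.

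Since $(\alpha+\ii\gamma)(\beta-\ii\gamma)=2\gamma^2(1+\ii/\kappa)$, in the real Hilbert space $\C^m$ we have
\begin{equation}\label{E:hidden}
\re\ip{(-\ii\gamma-\alpha)b}{(\beta+\ii\gamma)b'}=-2\gamma^2\big(\re\ip b{b'}-\kappa^{-1}\im\ip b{b'}\big).
\end{equation}
Thus $Q_c(a,-\ii\gamma a)=-2\gamma^2n_c(a)$. As $X\perp Y$ and $U$ is an isometry, \eqref{E:dual} gives
\[
Q_c\big(u+Ua,\ p-\gamma U(\ii a)\big)=Q_c(u,p)-2\gamma^2n_c(a)\ge0
\]
for every circulation. Proposition \ref{P:interp} now provides $\Phi$.
\end{proof}

\noindent{\it Step 4. Rotation among the high modes.} Choose eigenvectors $e_1,e_2,\dots$ of $K$, orthonormal in $V$, such that $Ke_q=\lambda_q^{-1}e_q$ and $\lambda_{q+1}\ge\lambda_q+q$. They need not span $V$. For fixed $m$ and a large integer $M$, define a real-linear map $R(t):\C^m\to V$ by
\[
R(t)a=\sqrt{\frac2M}\ \sum_{\nu=1}^m\ \sum_{q=\nu M+1}^{(\nu+1)M}\re\big(a^\nu e^{\ii\gamma\lambda_qt}\big)\,e_q,\qquad a=(a^1,\dots,a^m).
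\]
The frequencies are chosen so that
\begin{equation}\label{E:rot}
(KR(t)a)'=\gamma R(t)(\ii a).
\end{equation}
Moreover,
\begin{equation}\label{E:gram}
|R(t)a|^2=|a|^2+\re\sum_{\nu}(a^\nu)^2s_\nu(t),\qquad s_\nu(t)=\frac1M\sum_{q=\nu M+1}^{(\nu+1)M}e^{2\ii\gamma\lambda_qt}.
\end{equation}
In particular $\|R(t)\|\le\sqrt2$. Distinct $\lambda_q$ in this sum differ by at least $M$, so $\int_0^T|s_\nu|^2\,dt\le(T+\gamma^{-1})/M$. Hence $\|R^*R-\mathrm{Id}\|\to0$ in $L^2(0,T)$ as $M\to\infty$.

Let $X\subset V$ be a finite-dimensional subspace, with orthogonal projection $\Pi_X$. The range of $R(t)$ lies in the span of the $e_q$ with $q>M$. Therefore
\begin{equation}\label{E:high}
\sup_t\big(\|KR(t)\|+\|R(t)\|_{\C^m\to H}+\|\Pi_XR(t)\|\big)\to0\qquad\text{as }M\to\infty.
\end{equation}
By polar decomposition, a real-linear map $L$ from $\C^m$ into a real Hilbert space of dimension at least $2m$ lies within $\|L^*L-\mathrm{Id}\|$ of an isometry. We approximate the continuous function $(\mathrm{Id}-\Pi_X)R(t)$ uniformly by a step function and apply this fact to each of its values. We obtain step functions $U(t)$, whose values are isometries $\C^m\to X^\perp$, such that
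\begin{equation}\label{E:UR}
\int_0^T\|U(t)-R(t)\|^2\,dt\to0\qquad\text{as }M\to\infty.
\end{equation}

\noindent{\it Step 5. The approximating energies.} Let $A$ be admissible and satisfy \eqref{E:star} for almost every $t$. Fix $v_1=0,v_2,\dots,v_m\in V$ and $\varepsilon>0$. We claim that there are $B\in\cG(\alpha,\beta)$ and $w_1,\dots,w_m\in\cW$ with
\begin{equation}\label{E:rec}
\begin{gathered}
\|(Kw_j)'+B(\cdot,w_j)-A(\cdot,v_j)\|_{\cV}\le\varepsilon,\qquad\|w_j-v_j\|_{L^2(0,T;H)}\le\varepsilon,\\
\|w_j-v_j\|_{\cV}\le\sqrt T\,|v_j|/\kappa+\varepsilon.
\end{gathered}
\end{equation}

Let $\delta>0$. The function $t\mapsto(A(t,v_j))_j$ is bounded and measurable. For almost every $t$ its value lies in the set of $p\in V^m$ for which $(v,p)$ satisfies the hypotheses of Proposition \ref{P:lift}. We approximate it within $\delta$ in $L^2$ by a step function $p(t)$ with values in the same set. Let $X$ be the span of the $v_j$ and of the finitely many vectors $p_j(t)$.

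Proposition \ref{P:lift} gives step functions $a_j(t)$ with $|a_j(t)|\le|v_j|/\kappa$. Choose smooth functions $\tilde a_j:[0,T]\to\C^m$ with $\|\tilde a_j-a_j\|_{L^2}\le\delta$. Now take $R$ and $U$ from Step 4, and let $Y=X^\perp$. By \eqref{E:lift} there is $B\in\cG(\alpha,\beta)$, piecewise constant in time, such that
\[
B(t,v_j+Ua_j)=p_j-\gamma U(\ii a_j).
\]
Put $w_j=v_j+R\tilde a_j$. By \eqref{E:rot},
\begin{align*}
(Kw_j)'+B(t,w_j)-p_j={}&\gamma\,[R(\ii\tilde a_j)-U(\ii a_j)]+KR\tilde a_j'\\
&+[B(t,v_j+R\tilde a_j)-B(t,v_j+Ua_j)].
\end{align*}
The field $B$ is $\beta$-Lipschitz. By \eqref{E:high} and \eqref{E:UR}, the norm of the right-hand side in $\cV$ is at most $\sqrt2(\beta+\gamma)\delta+o(1)$ as $M\to\infty$. In the same way,
\[
\|R\tilde a_j\|_{L^2(0,T;H)}=o(1),\qquad\|R\tilde a_j-Ua_j\|_{\cV}\le\sqrt2\,\delta+o(1).
\]
Choosing first $\delta$ small and then $M$ large proves \eqref{E:rec}.\vglue2mm

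\noindent{\it Step 6. Convergence.} Let $v_1=0,v_2,\dots$ be dense in $V$. Let $A_k=B$ and $w_j^k=w_j$ be given by Step 5 with $m=k$ and $\varepsilon=1/k$. For fixed $j$, \eqref{E:rec} shows that $w_j^k$ is bounded in $\cW$ and converges weakly to the constant $v_j$. Hence $(Kw_j^k)'\rightharpoonup0$ and $A_k(\cdot,w_j^k)\rightharpoonup A(\cdot,v_j)$.

Fix $f\in\cV$ and put $u_k=S_{A_k}f$. Along a subsequence, $u_k\rightharpoonup u$ in $\cW_0$ and $A_k(\cdot,u_k)\rightharpoonup p$ in $\cV$, with $(Ku)'+p=f$. We identify $p$ by Minty's argument. The expression
\[
(K(u_k-w_j^k))'+A_k(\cdot,u_k)-A_k(\cdot,w_j^k)
\]
converges strongly to $f-A(\cdot,v_j)$. So \eqref{E:dc} and the monotonicity of $A_k$ give
\[
\ip{p(t)-A(t,v_j)}{u(t)-v_j}\ge0\qquad\text{for a.e. }t\text{ and all }j.
\]
By continuity we may replace $v_j$ by $u(t)-sv$, with $v\in V$ and $s>0$. Dividing by $s$ and letting $s\to0$ yields $p(t)=A(t,u(t))$. Thus $u=S_Af$. The limit does not depend on the subsequence, so $A_k$ G-converges to $A$. \qed

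\section{Proof of Theorem \ref{T:lin} and Corollary \ref{C:cons}}\label{S:lin}

We use a family of circulations on $\mathbb Z/m\mathbb Z$, $m\ge3$. Let the nonzero entries of $c$ be
\begin{equation}\label{E:cycle}
c_{j,j+1}=1+\sigma,\qquad c_{j+1,j}=1-\sigma,\qquad\sigma=\pm\kappa\tan(\pi/m),
\end{equation}
where $m$ is so large that $|\sigma|\le1$. Put $\omega=e^{2\pi\ii/m}$. The form $e_c$ is diagonal in the Fourier basis $(\omega^{qj})_j$. It vanishes for $q=0$, and otherwise
\begin{equation}\label{E:fourier}
e_c\big((\omega^{qj})_j\big)=2m\Big(1-\cos\frac{2\pi q}m\Big)\Big(1+\ii\sigma\cot\frac{\pi q}m\Big).
\end{equation}
Since $|\cot(\pi q/m)|\le\cot(\pi/m)$, the circulation $c$ is $\kappa$-sectorial.

\begin{proof}[Proof of Theorem \ref{T:lin}]
Clearly (i) implies (ii). To see that (ii) implies (iii), by Theorem \ref{T:main} it suffices to show that a linear map satisfying \eqref{E:star}, on any real Hilbert space, satisfies \eqref{E:disc}. Take \eqref{E:cycle} with the minus sign, $u_j=\re(\omega^jz)$ and $p_j=Au_j$. Then
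\[
\gamma u_j+\ii p_j=\tfrac\ii2\,\omega^j(A-\ii\gamma)z+\tfrac\ii2\,\omega^{-j}(A-\ii\gamma)\bar z.
\]
Let $d=m(1-\cos\frac{2\pi}m)$. By \eqref{E:fourier}, $n_c$ equals $4d$ on the mode $q=1$ and $0$ on the mode $q=-1$. Hence $n_c(\gamma u+\ii p)=d\,|(A-\ii\gamma)z|^2$. Also
\[
\sum_{j,l}c_{jl}\ip{p_j-p_l}{u_j-u_l}=m|\omega-1|^2\re\ip{Az}z=2d\re\ip{Az}z.
\]
By \eqref{E:key}, the inequality $Q_c(u,p)\ge0$ is exactly \eqref{E:disc}.

For the remaining implication we need a linear version of Proposition \ref{P:lift}.

\begin{proposition}\label{P:linlift}
Let $X$ be a real Hilbert space and $X_0\subset X$ a subspace of dimension at most $m$. Let $A:X_0\to X$ be linear and satisfy \eqref{E:disc} on the complexification of $X_0$. Then there is a real-linear map $C:X_0\to\C^m$, with $\|C\|\le1/\kappa$, that has the following property. For every real-linear isometry $U:\C^m\to Y$ there is a self-adjoint operator $B$ on $X\oplus Y$, with spectrum in $\{\alpha,\beta\}$, such that
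\[
B(u+UCu)=Au-\gamma U(\ii Cu),\qquad u\in X_0.
\]
\end{proposition}

To prove this, note that by \eqref{E:disc} the Hermitian form
\[
h(z,w)=\mu\big(\ip{Az}w+\ip z{Aw}\big)-\ip{(A-\ii\gamma)z}{(A-\ii\gamma)w}
\]
is nonnegative. So $h(z,w)=2\gamma^2\ip{Cz}{Cw}$ for a linear map $C$ into $\C^m$. For real $u,v\in X_0$, expanding both sides gives
\begin{equation}\label{E:bil}
\ip{Au-\alpha u}{\beta v-Av}=\re h(u,v)-\kappa^{-1}\im h(u,v).
\end{equation}
With $v=u$ this shows that $2\gamma^2|Cu|^2\le\rho^2|u|^2$. Put $Eu=u+UCu$ and $Ju=Au-\gamma U(\ii Cu)$. By \eqref{E:bil} and \eqref{E:hidden}, the ranges of $J-\alpha E$ and $\beta E-J$ are orthogonal. Let $\Pi$ be the orthogonal projection onto the first range. Applying $\Pi$ to
\[
(\beta-\alpha)E=(J-\alpha E)+(\beta E-J)
\]
shows that $B=\alpha+(\beta-\alpha)\Pi$ satisfies $BE=J$. This proves the proposition.

Now assume (iii) and repeat Step 5 of Section \ref{S:main} with the following changes. Let $X_0$ be the span of $v_1,\dots,v_m$. Approximate $A(t)|_{X_0}$ in $L^2$ by a step function $\bar A(t)$ whose values satisfy \eqref{E:disc}. Put $p_j(t)=\bar A(t)v_j$ and $a_j(t)=C(t)v_j$, and use Proposition \ref{P:linlift} in place of Proposition \ref{P:lift}. We obtain \eqref{E:rec} with $B(t)$ linear and self-adjoint, with spectrum in $\{\alpha,\beta\}$. Step 6 is unchanged and gives (i).
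\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cons}]
(a) For $|z|=1$ the number $\ip{Az}z$ lies within $\mu$ of $\mu+\ii\gamma$, so $\im\ip{Az}z\ge\gamma-\mu$. Replacing $z$ by $\bar z$ gives $|\im\ip{Az}z|\le\mu-\gamma$, which is the claimed bound. For equality, take an orthogonal map $\mathbb J$ with $\mathbb J^2=-\mathrm{Id}$ and let $A=\mu+(\mu-\gamma)\mathbb J$. This operator is normal, and both of its eigenvalues $\mu\pm\ii(\mu-\gamma)$ lie within $\mu$ of $\mu+\ii\gamma$.

(b) Put $x=\beta u-p$ and $y=p-\alpha u$, and let $x_j,y_j$ be their values at $2\pi j/m$. For the circulations \eqref{E:cycle}, condition \eqref{E:star} reads
\[
\sum_j\ip{y_{j+1}-y_j}{x_{j+1}-x_j}\ge\sigma\sum_j\ip{y_j+y_{j+1}}{x_{j+1}-x_j}.
\]
Multiply by $m/2\pi$ and let $m\to\infty$. Using both signs of $\sigma$ we get $\int\ip{y'}{x'}\ge\kappa\,|\int\ip y{x'}|$. Since the curve is closed, $\int\ip y{x'}=2\rho\int\ip p{u'}$, and \eqref{E:loop} follows.

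(c) Let $A$ have monotonicity constant $\lambda$ and Lipschitz constant $L$. For $\kappa$-sectorial $c$ we have $n_c(a)\le2\re e_c(a)=\sum c_{jl}|a_j-a_l|^2$. By \eqref{E:key},
\[
Q_c\ge(\mu\lambda-\gamma^2-L^2)\sum_{j,l}c_{jl}|u_j-u_l|^2.
\]
This is nonnegative if $\alpha=1/\beta$ and $\beta$ is large, so Theorem \ref{T:main} applies.

(d) In terms of $G=A-\mu$, condition \eqref{E:disc} reads
\begin{equation}\label{E:G}
|Gz|^2-2\gamma\im\ip{Gz}z\le\rho^2|z|^2.
\end{equation}
Let $\mathbb J$ be the rotation of $\R^2$ by $\pi/2$, let $e$ be a unit vector, and let $G=h\mathbb J+s'\,e\otimes e$ with $h>0$ and $|s'|\le s\le\rho$. Write $z=z_1e+z_2\mathbb Je$. The left-hand side of \eqref{E:G} is at most
\[
s^2|z_1|^2+h^2|z|^2+2h(\rho+2\gamma)|z_1||z_2|.
\]
Take $s^2=\rho^2-C_0h^2$ with $C_0=2+2(\rho+2\gamma)^2/\rho^2$, and let $h$ be small. Then \eqref{E:G} holds strictly, uniformly in $e$, $s'$ and $|z|=1$.

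Let $F\in C^{1,1}(\R)$ be $2\pi$-periodic with $|F''|=1$ almost everywhere. Let $\zeta\in C_0^\infty(0,\infty)$ satisfy $0\le\zeta(r)\le r^2$ and $\zeta(1)=1$. In polar coordinates, put
\[
\Psi=k^{-2}\zeta(r)F(k\theta),\qquad A(u)=\mu u+h\mathbb Ju+s\nabla\Psi(u),
\]
where $k$ is a large integer. Since $\nabla^2\Psi=r^{-2}\zeta F''(k\theta)\,e_\theta\otimes e_\theta+O(1/k)$, the derivative of $A$ satisfies \eqref{E:disc} almost everywhere once $k$ is large. On the unit circle, however, the left-hand side of \eqref{E:loop} equals $4\pi\gamma h$, while the right-hand side equals $2\pi(C_0-1)h^2+O(1/k)$. So \eqref{E:loop} fails for $h$ small and $k$ large.
\end{proof}

\section{Proof of Theorem \ref{T:pde}}\label{S:pde}

We use the local version of \eqref{E:dc}. Suppose that $u_k\rightharpoonup u$ locally in $L^2(H^1)$, that $p_k\rightharpoonup p$ in $L^2$, and that $\partial_tu_k-\divg p_k=f$ for a fixed $f\in L^2(H^{-1})$. Then $u_k\to u$ in $L^2_{\rm loc}$, and for $\varphi\in C_0^\infty(\Omega\times(0,T))$,
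\begin{equation}\label{E:dcloc}
\begin{aligned}
\iint\varphi\,p_k\cdot\nabla u_k&=f(\varphi u_k)+\frac12\iint|u_k|^2\partial_t\varphi-\iint p_k\cdot(u_k\otimes\nabla\varphi)\\
&\longrightarrow\iint\varphi\,p\cdot\nabla u.
\end{aligned}
\end{equation}
This also proves the homogenization statement of Section \ref{S:div} for systems: one repeats Step 6 with the exact solutions $\xi x+\varepsilon\chi(x/\varepsilon,t/\varepsilon^2)$ in place of $w_j^k$.\vglue2mm

(i) Fix $\xi_1,\dots,\xi_m$, a $\kappa$-sectorial circulation $c$, and a nonnegative test function $\varphi$. Choose $u_j\in C_0^\infty(\Omega\times(0,T);\R^N)$ with $\nabla u_j=\xi_j$ on the support of $\varphi$, and put $f_j=\partial_tu_j-\divg A(x,t,\nabla u_j)$. Let $u_j^k$ solve the $k$-th equation with right-hand side $f_j$, and let $p_j^k$ be its flux. By H-convergence, $\nabla u_j^k\rightharpoonup\nabla u_j$ and $p_j^k\rightharpoonup A(x,t,\nabla u_j)$.

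Proposition \ref{P:interp} gives $Q_c(\nabla u^k,p^k)\ge0$ pointwise. We pass to the limit in \eqref{E:key} as in Step 1, using \eqref{E:dcloc}, and obtain
\[
\iint\varphi\,Q_c\big((\xi_j)_j,(A(x,t,\xi_j))_j\big)\,dx\,dt\ge0.
\]
Since $\varphi$ is arbitrary, the integrand is nonnegative almost everywhere. Taking countable dense sets of matrices and circulations gives \eqref{E:star} for almost every $(x,t)$. For linear $A$ this implies \eqref{E:disc}, as shown in Section \ref{S:lin}.\vglue2mm

(ii) Let $a_j\in\C^m$ be given by Proposition \ref{P:lift} for $X=\R^{N\times n}$, $u_j=\xi_j$ and $p_j=A(\xi_j)$.

We first add $2m$ real unknowns, which we regard as one unknown in $\C^m$. Its gradient lies in $Y=(\C^m)^n$. Let $Ua=(a,0,\dots,0)$, and let $\Phi$ be as in \eqref{E:lift}. With $\theta=y_1+\gamma s$ define
\[
W(y,s,(\xi,\eta))=\Phi(\xi,e^{-\ii\theta}\eta),\qquad(\xi,\eta)\in X\oplus Y.
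\]
This is a periodic $(\alpha,\beta)$-integrand, because multiplication by $e^{-\ii\theta}$ is an orthogonal map of $Y$. Put $\chi_j=(0,-\ii e^{\ii\theta}a_j)$. Then $(\xi_j,0)+\nabla\chi_j=(\xi_j,U(e^{\ii\theta}a_j))$, and by \eqref{E:lift} the corresponding flux is
\[
\big(p_j,\ -\gamma U(\ii e^{\ii\theta}a_j)\big).
\]
Its divergence is $(0,\gamma e^{\ii\theta}a_j)=\partial_s\chi_j$, so $\chi_j$ solves \eqref{E:cell}. Its mean is $(p_j,0)$, which proves \eqref{E:attain}.

Now let $N=1$. We add space variables $y_{\nu q}$, $1\le\nu\le m$, $1\le q\le M$, and take $Y=\R^{mM}$. With $\theta_{\nu q}=y_{\nu q}+\gamma s$ put
\[
R(y,s)a=\sqrt{\frac2M}\,\big(\re(a^\nu e^{\ii\theta_{\nu q}})\big)_{\nu,q},\qquad\chi_j=\sqrt{\frac2M}\sum_{\nu,q}\im\big(a_j^\nu e^{\ii\theta_{\nu q}}\big).
\]
Then $\nabla\chi_j=(0,Ra_j)$ and $\partial_s\chi_j=\divg\big(p_j,-\gamma R(\ii a_j)\big)$. Formula \eqref{E:gram} holds with $s_\nu=M^{-1}\sum_qe^{2\ii\theta_{\nu q}}$, and the mean of $|s_\nu|^2$ is $1/M$.

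Let $\|\cdot\|_2$ denote the normalized $L^2$ norm on the period cell. As in Step 4 there is a periodic step function $U(y,s)$, whose values are isometries $\C^m\to Y$, with $\|U-R\|_2\le CM^{-1/2}$. Let $W(y,s,\cdot)$ be the potential that Proposition \ref{P:lift} assigns to $U(y,s)$. By \eqref{E:lift}, the error
\[
r_j=\nabla_\xi W\big(y,s,(\xi_j,Ra_j)\big)-\big(p_j,-\gamma R(\ii a_j)\big)
\]
satisfies $|r_j|\le(\beta+\gamma)\|U-R\|\,|a_j|$. If $\chi$ is the exact solution of \eqref{E:cell} for $(\xi_j,0)$, the energy estimate gives $\alpha\|\nabla(\chi-\chi_j)\|_2\le\|r_j\|_2$. Since $R(\ii a_j)$ has mean zero,
\[
|A_{\rm hom}(\xi_j,0)-(p_j,0)|\le(1+\beta/\alpha)\|r_j\|_2\le CM^{-1/2}.
\]

(iii) We use Proposition \ref{P:linlift}, with $X_0=X=\R^{N\times n}$, in place of Proposition \ref{P:lift}. The potential is then the quadratic form $\frac12\ip{B\,\cdot}\cdot$, and the auxiliary vector depends linearly on $\xi$. Both constructions in (ii) therefore apply to all $|\xi|\le1$ at once. \qed

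\end{document}
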